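\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lf}{[\![}
\newcommand{\rf}{]\!]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\AH}{\mathrm{AH}}

\begin{document}

\title{$q$-connections and the Artin--Hasse exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

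\begin{abstract}
Chatzistamatiou proved that the category of $q$-connections on a smooth
$\Z[1/2]$-algebra is independent of the coordinates. We give a short proof
that needs only classical facts about Witt vectors and differential operators.

To each Frobenius lift we attach an explicit deformation of the exponential
function. The $p$-adic change of coordinates is the differential operator
that takes one such exponential to the other. For the global statement it is
then enough to patch power series in a commutative ring.
\end{abstract}

\maketitle

\section*{Introduction}

This note is about Scholze's conjecture that the category of $q$-connections
on a smooth ring does not depend on the coordinates used to define it
\cite[Conjecture~7.5]{S}.

Take $R=\Z[x]$, for instance, and write $h=q-1$. The $q$-derivative
$f\mapsto (f(qx)-f(x))/hx$ belongs to the ring $\cD=\Diff(R)\lf h\rf$ of power
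series of differential operators. Together with $R\lf h\rf$ it generates a
closed subalgebra $\cA_x$, whose complete modules are the $q$-connections. The
coordinate $y=x+1$ gives another subalgebra $\cA_y$ with the same reduction
modulo $h$. These definitions make sense for every smooth ring $R$ with \'etale
coordinates.

The main theorem of Chatzistamatiou's paper
\cite[Proposition~2.5.5, Corollary~2.5.6]{C} says that, if $\frac12\in R$, then
$\cA_y=s\cA_xs^{-1}$ for some $s\in 1+h\cD$ whose coset modulo $1+h\cA_x$ is
singled out by a $q$-crystalline condition at each prime. This gives canonical
equivalences between the categories of $q$-connections, compatible with
composition. We reprove this result (Theorem~\ref{theorem-global},
Corollaries~\ref{corollary-categories} and~\ref{corollary-comparison}). On the
way we obtain its $p$-adic counterpart over $\Z_p\lf h\rf$, for all primes
(Theorem~\ref{theorem-local}). The results of \cite{C} on crystals and on other
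base rings are not needed for the theorem, and we do not treat them.

Our proof rests on a formula. Fix auxiliary coordinates $z$. For a Frobenius
lift $\phi$ on the $p$-adic completion of $R$, put
$$
U_\phi=\exp\Bigl(\sum_{i}\sum_{r\geq1}
\frac{(q^{p^{r-1}}-1)^p}{q^{p^r}-1}\cdot\frac{\phi^r(z_i)\,t_i^{p^r}}{p^r}\Bigr)
=\sum_Ia_It^I,\qquad L_\phi=\sum_Ia_I\partial_z^I .
$$
Then $L_\psi L_\phi^{-1}$ is a $p$-adic change of coordinates from $\phi$ to
$\psi$. To prove this, we attach to $\phi$ the module $N_\phi$ of integral
multiples of $U_\phi\exp(\sum z_it_i)$, and we show that a differential operator
which maps the generator of $N_\phi$ into $N_\psi$ maps all of $N_\phi$ into
$N_\psi$ (Proposition~\ref{proposition-criterion}).

The argument in \cite{C}, which is the only one we know of, has four main
ingredients. The first is the existence and flatness of $q$-PD envelopes
\cite[Lemma~16.10]{BS}; in its place we multiply three Witt vectors
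(Lemma~\ref{lemma-key}). The second is a composition law built from coproducts
in the $q$-crystalline site; for us this is the composition of maps between the
modules $N_\phi$. The third is a recursive construction of a second system of
$q$-divided powers, followed by an estimate for the inverse of an infinite
matrix; we read off the required convergence from the formula for $U_\phi$
(Lemma~\ref{lemma-growth}). The fourth is a patching of cosets in
non-commutative groups; we only patch the series $U_\phi$
(Lemma~\ref{lemma-patching}). The theory of \cite{BS} is used only in the
Appendix, to check that our equivalence is the same as that of \cite{C}.

Several ideas are borrowed. From \cite{C} we take the formulation in terms of
bimodules of differential operators, the plan of working prime by prime, and the
rescaling of $[p]_q$ that makes the contribution of $p$ trivial modulo
$h^{p-1}$. Our ring $E$ is an uncompleted model of the envelope of Bhatt and
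Scholze. For a single coordinate system, an explicit basis of that envelope is
given in \cite{GLQ}. Pridham \cite[Remark~1.4]{P} defines $q$-divided powers in
$\lambda$-rings by a similar but different generating series, and uses them to
show that $q$-connections depend only on the $\lambda$-structure.
Lemma~\ref{lemma-key}(3) is a variant of the fact that the kernel of Frobenius
on Witt vectors is the PD hull of the additive group \cite[Lemma~3.2.6]{D}.
Gluing $p$-adic objects along their rationalizations is also how the global
$q$-de Rham complex is built in \cite[Appendix~A]{W}.

\section{$q$-divided powers}

We fix a prime $p$. We set $h=q-1$ and $\Lambda=\Z_p\lf h\rf$, with the
Frobenius lift $\phi(q)=q^p$. Frobenius lifts on $\Lambda$-algebras are always
assumed to extend this one.

\subsection{Witt vectors}
Let $F$ be a $\Q$-algebra. For a sequence $\alpha=(\alpha_r)_{r\geq0}$ in $F$ we
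write
$$
H(\alpha;T)=\exp\Bigl(\sum_{r\geq0}\alpha_r\frac{T^{p^r}}{p^r}\Bigr).
$$
The sequence $(1,1,\dots)$ gives the Artin--Hasse series
$\AH(T)\in1+T+T^2\Z_{(p)}\lf T\rf$. For a $\Z_{(p)}$-subalgebra $B\subset F$ and
an ideal $\mathfrak b\subset B$, we set
$$
W(\mathfrak b)=\{\alpha\mid H(\alpha;T)\in1+T\,\mathfrak b\lf T\rf\}.
$$
If $\alpha$ is the sequence of ghost components of the Witt vector
$(a_0,a_1,\dots)$, then $H(\alpha;T)=\prod_k\AH(a_kT^{p^k})$. Thus
$W(\mathfrak b)$ is the set of Witt vectors with entries in $\mathfrak b$,
written in ghost components. We need two classical facts \cite[\S17]{H}.
\begin{itemize}
\item[(W1)] Under componentwise operations $W(B)$ is a ring, and
$W(\mathfrak b)$ is an ideal of it.
\item[(W2)] (Dwork's lemma.) If an endomorphism $\phi$ of $F$ restricts to a
Frobenius lift on $B$, then the ring homomorphism
$\Delta(a)=(a,\phi(a),\phi^2(a),\dots)$ maps $B$ into $W(B)$.
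\end{itemize}

\subsection{An exponential series}\label{subsection-exponential}
Let $B$ be an $h$-adically complete $\Lambda$-algebra in which $h,p$ is a
regular sequence, and let $\phi$ be a Frobenius lift on $B$. Then $B$ is a
subring of the $\Q$-algebra $\tilde B=\varprojlim_m(B/h^m)[1/p]$, we have
$B\cap h\tilde B=hB$, and $\phi$ extends to $\tilde B$. If $B=C\lf h\rf$, then
$\tilde B=C[1/p]\lf h\rf$.

The binomial theorem gives $[p]_q=(q^p-1)/h=h^{p-1}+pu$ with $u\in1+h\Z[h]$. We
set
$$
d=\frac{[p]_q}{u}\in p+h\Lambda,\qquad
\theta=1-\frac pd=\frac{h^{p-1}}{[p]_q}\in h^{p-1}\Q\lf h\rf .
$$

\begin{definition}
For $a\in B$ we define $e(a;t)$ and $\gamma_m(a)\in\tilde B$ by
$$
e(a;t)=\sum_{m\geq0}\gamma_m(a)t^m
=\exp\Bigl(at+\sum_{r\geq1}\phi^{r-1}(\theta)\,\phi^r(a)\frac{t^{p^r}}{p^r}\Bigr).
$$
\end{definition}

Clearly $e(a+b;t)=e(a;t)e(b;t)$, $\gamma_1(a)=a$, and
$\gamma_m(a)\equiv a^m/m!$ modulo $h\tilde B$. Put $a'=\phi(a)/d\in\tilde B$.
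From $\theta\phi(a)=\phi(a)-pa'$ we get
\begin{equation}\label{equation-quotient}
e(a;t)=H(\Delta(a);t)\big/H(\Delta(a');t^p).
\end{equation}

\begin{lemma}\label{lemma-key}
Let $E$ be a $B$-subalgebra of $\tilde B$.
\begin{enumerate}
\item We have $e(h;t)\in1+ht\Lambda\lf t\rf$.
\item The elements $a\in B$ with $e(a;t)\in E\lf t\rf$ form an ideal of $B$.
\item For $a$ in this ideal,
$\gamma_m(a)\gamma_k(a)\equiv\binom{m+k}{m}\gamma_{m+k}(a)$ modulo $hE$.
\end{enumerate}
\begin{proof}
(1) Since $H(\Delta(h);T)=\AH(qT)/\AH(T)$, we have $\Delta(h)\in W(h\Lambda)$.
Hence $\Delta(h\Lambda)\subset W(h\Lambda)$ by (W1) and (W2). Now use
\eqref{equation-quotient} and $h'=uh$.

(2) By \eqref{equation-quotient} and (W2), the condition on $a$ is equivalent to
$\Delta(a')\in W(E)$. The map $a\mapsto\Delta(a')$ is additive, and
$\Delta((ba)')=\Delta(\phi(b))\Delta(a')$ for $b\in B$.

(3) Let $v$ be a second variable and
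$\beta_r=((t+v)^{p^{r+1}}-t^{p^{r+1}}-v^{p^{r+1}})/p$. Then
$$
H(\beta;T^p)=\AH((t+v)T)\big/\bigl(\AH(tT)\AH(vT)\bigr),
$$
so $\beta\in W(\Z_{(p)}[t,v])$. By (W1), the product
$\alpha=\Delta(d-p)\cdot\Delta(a')\cdot\beta$ lies in $W(hE[t,v])$. The
coefficient of $T^k$ in $H(\alpha;T)$ is homogeneous of degree $pk$ in $t,v$, so
we may put $T=1$. As $(d-p)a'=\theta\phi(a)$, the result is
$$
\frac{e(a;t+v)}{e(a;t)\,e(a;v)}=H(\alpha;1)\in1+hE\lf t,v\rf .
$$
Multiply by the denominator and compare the coefficients of $t^mv^k$.
\end{proof}
\end{lemma}

\section{$q$-connections}

Let $R$ be smooth over $\Z$. By \emph{coordinates} $x$ we mean an \'etale map
$\Z[x_1,\dots,x_n]\to R$. We fix auxiliary coordinates $z$ and write
$\partial_i=\partial/\partial z_i$. For a ring $C$ we denote by $C_p$ its
$p$-adic completion, and we put $C_\Q=C\otimes\Q$.

\subsection{Differential operators}
We set
$$
\cD=\Diff(R)\lf h\rf\ \subset\
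\cD_\Q=\Bigl(\bigoplus_{I\in\Z_{\geq0}^n}R_\Q\,\partial^I\Bigr)\lf h\rf .
$$
An element of $\cD_\Q$ lies in $\cD$ if and only if it maps $R$ into
$R\lf h\rf$. The $q$-derivatives for the coordinates $x$ are
$$
\nabla_{x,i}=\sum_{k\geq1}(hx_i)^{k-1}\,\partial_{x_i}^k/k!\ \in\cD .
$$
By Taylor's formula, $1+hx_i\nabla_{x,i}$ is the automorphism of $R\lf h\rf$
that sends $x_i$ to $qx_i$, fixes the other $x_j$, and is the identity modulo
$h$. Let $\cA_x\subset\cD$ be the algebra of sums $\sum_Ia_I\nabla_x^I$, where
the $a_I\in R\lf h\rf$ tend to zero $h$-adically.

\begin{definition}[{\cite[Definition~2.5.4]{C}}]
A \emph{$q$-connection} on $(R,x)$ is an $\cA_x$-module whose underlying
$\Z\lf h\rf$-module is derived $h$-complete.
\end{definition}

Now let $p$ be a prime. We set
$$
S=R_p\lf h\rf,\qquad P=S\lf\epsilon_1,\dots,\epsilon_n\rf,\qquad
J=(\epsilon_1,\dots,\epsilon_n)\subset P,
$$
and we let $\tau:S\to P$, $\tau(f)=\sum_I\partial^I(f)\epsilon^I/I!$, be the
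Taylor expansion. The map $a\otimes b\mapsto a\tau(b)$ identifies $P$ with the
completion of $S\otimes_\Lambda S$ along the kernel of
$S\otimes_\Lambda S\to R/p$. So $P$, $J$ and $\tau$ do not depend on $z$.

Since $\partial^I(R_p)\subset I!\,R_p$, every infinite sum $\sum a_I\partial^I$
with $a_I\in R_p$ acts on $R_p$. These sums form the ring of HPD differential
operators \cite[\S4]{BO}. The ring
$$
\cD_p=\Bigl(\prod_IR_p\,\partial^I\Bigr)[1/p]\lf h\rf
$$
acts on $\tilde S$ and receives a homomorphism from $\cD_\Q$. Each $D\in\cD_p$
has an $\tilde S$-linearization $\langle D,-\rangle:\tilde P\to\tilde S$, given
by
$$
\Bigl\langle\sum a_I\partial^I,\sum c_I\epsilon^I\Bigr\rangle=\sum I!\,a_Ic_I,
\qquad\text{so that}\quad\langle D,\tau(f)\rangle=D(f).
$$
Neither $\cD_p$ nor this pairing depends on $z$.

Let $t=(t_1,\dots,t_n)$ be variables. We apply $D$, $\tau$ and
$\langle D,-\rangle$ to power series in $t$ coefficient by coefficient. The
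\emph{symbol} of $D=\sum a_I\partial^I$ is $\sum a_It^I$. Taking symbols gives
bijections $\cD_\Q\to R[t]_\Q\lf h\rf$ and
$\cD_p\to R_p\lf t\rf[1/p]\lf h\rf$, and $D$ multiplies
$\exp(zt)=\exp(\sum z_it_i)$ by its symbol.

\subsection{The $p$-adic equivalence}
Let $\phi$ and $\psi$ be Frobenius lifts on $S$. The Frobenius lift
$\psi\otimes\phi$ on $S\otimes_\Lambda S$ preserves every ideal containing $p$,
so it extends to $P$. We apply \S\ref{subsection-exponential} to
$(P,\psi\otimes\phi)$.

\begin{definition}\label{definition-local}
Let $E\subset\tilde P$ be the $P$-algebra generated by the $\gamma_m(a)$ with
$a\in J$ and $m\geq0$. We set
$$
\cM_p(\psi,\phi)=\{D\in\cD_p\mid\langle D,E\rangle\subset S\}.
$$
\end{definition}

This $S$-module does not depend on $z$. It is $h$-adically closed in $\cD_p$,
and it contains $D$ whenever it contains $hD$, because $S\subset\tilde S$ has
the same two properties.

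Put $\gamma_I=\prod_i\gamma_{I_i}(\epsilon_i)$. By Lemma~\ref{lemma-key}(2), the
$\gamma_m(\epsilon_i)$ already generate $E$ over $P$. Therefore
Lemma~\ref{lemma-key}(3) gives
\begin{equation}\label{equation-span}
E=\sum_IP\gamma_I+hE,\qquad\epsilon^K\gamma_I\in\Z\gamma_{I+K}+hE .
\end{equation}

Next, we form the series $e(z_i;t_i)$ for the pair $(S,\phi)$, and define
$$
e_\phi=\prod_ie(z_i;t_i)=U_\phi\cdot\exp(zt),\qquad
N_\phi=S\lf t\rf\cdot e_\phi\ \subset\ \tilde S\lf t\rf .
$$
Here $U_\phi$ is the series displayed in the Introduction. Both
$\tau:(S,\phi)\to P$ and the inclusion $(S,\psi)\to P$ respect the Frobenius
lifts, and $\tau(z_i)=z_i+\epsilon_i$. Hence
$\tau(e_\phi)=e_\psi\cdot\sum\gamma_It^I$, and
\begin{equation}\label{equation-action}
D(fe_\phi)=e_\psi\cdot\Bigl\langle D,\ \tau(f)\sum_I\gamma_It^I\Bigr\rangle
\qquad\text{for $D\in\cD_p$ and $f\in S\lf t\rf$.}
\end{equation}

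\begin{proposition}\label{proposition-criterion}
Let $f\in1+hS\lf t\rf$. For $D\in\cD_p$ the following are equivalent:
\begin{enumerate}
\item $D\in\cM_p(\psi,\phi)$;
\item $D(N_\phi)\subset N_\psi$;
\item $D(fe_\phi)\in N_\psi$.
\end{enumerate}
\begin{proof}
By \eqref{equation-action}, (1) implies (2), and (2) trivially implies (3).
Assume (3). It suffices to show that $\langle D,E\rangle\subset S+h^m\tilde S$
for all $m$. This is clear for $m=0$. If it holds for $m$, then
$\langle D,-\rangle$ induces an $S$-linear map
$$
\omega:E/hE\longrightarrow\tilde S/(S+h^{m+1}\tilde S),
$$
and we have to prove $\omega=0$.

Since $\tau(f)\in1+hP\lf t\rf$, condition (3) and \eqref{equation-action} give
$\omega(\gamma_I)=0$ for all $I$. By the second part of \eqref{equation-span},
$\omega(c\gamma_I)=0$ for every polynomial $c\in S[\epsilon]$. Now fix $I$.
Choose $k$ such that, modulo $h^{m+1}$, we have $p^k\gamma_I\in P$ and $p^kD$
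has coefficients in $S$. Choose $l$ such that $p^{2k}$ divides $K!$ whenever
$|K|\geq l$. The formula for the pairing shows that $\omega(J^l\gamma_I)=0$. As
$P=S[\epsilon]+J^l$, we get $\omega(P\gamma_I)=0$. The first part of
\eqref{equation-span} now gives $\omega=0$.
\end{proof}
\end{proposition}

Condition (2) shows at once that, for any third Frobenius lift $\chi$,
\begin{equation}\label{equation-composition}
S\subset\cM_p(\phi,\phi),\qquad
\cM_p(\chi,\psi)\cdot\cM_p(\psi,\phi)\subset\cM_p(\chi,\phi).
\end{equation}

\begin{lemma}\label{lemma-growth}
We have $U_\phi\in1+h^{p-1}R_p\lf t\rf[1/p]\lf h\rf$. If $p>2$, then
$$U_\phi\in1+h^{p-1}R[t]_p[1/p]\lf h\rf .$$
\begin{proof}
Write $\theta=\sum_{k\geq p-1}c_k(\log q)^k$ with $c_k\in\Q$. Since
$\phi(\log q)=p\log q$, we have
$$
\log U_\phi=\sum_{k\geq p-1}\frac{c_k}{p}(\log q)^k
\sum_i\sum_{r\geq1}p^{(k-1)(r-1)}\phi^r(z_i)\,t_i^{p^r}.
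$$
The inner double sum lies in $R_p\lf t\rf\lf h\rf$. If $k\geq2$, then its terms
tend to zero $p$-adically, so it lies in $R[t]_p\lf h\rf$. Now exponentiate.
\end{proof}
\end{lemma}

Let $L_\phi\in1+h\cD_p$ be the operator with symbol $U_\phi$. It is invertible,
and $L_\phi(\exp(zt))=e_\phi$.

\begin{thm}\label{theorem-local}
For every prime $p$, the operator $s=L_\psi L_\phi^{-1}$ satisfies
$$
\cM_p(\psi,\phi)=s\cdot\cM_p(\phi,\phi)=\cM_p(\psi,\psi)\cdot s .
$$
\begin{proof}
We have $s(e_\phi)=e_\psi$. By Proposition~\ref{proposition-criterion},
$s\in\cM_p(\psi,\phi)$ and $s^{-1}\in\cM_p(\phi,\psi)$. The claim follows from
\eqref{equation-composition}.
\end{proof}
\end{thm}

The derived $(p,h)$-complete $\cM_p(\phi,\phi)$-modules are the $p$-adic
$q$-connections of \cite[Definition~2.1.2]{C}, see
Proposition~\ref{proposition-comparison}. Exactly as in
Corollary~\ref{corollary-categories} below, the theorem shows that their category
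is canonically independent of $\phi$.

\subsection{The global equivalence}
For coordinates $x$ and a prime $p$, let $\phi_{x,p}$ be the Frobenius lift on
$S=R_p\lf h\rf$ with $x_i\mapsto x_i^p$. For a torsion-free ring $C$, the primary
decomposition of $C_\Q/C$ reads
\begin{equation}\label{equation-primary}
C_\Q/C=\bigoplus_pC_p[1/p]/C_p .
\end{equation}

\begin{definition}
For coordinates $x$ and $y$, let $\cM_{y,x}$ be the set of $D\in\cD_\Q$ whose
image in $\cD_p$ lies in $\cM_p(\phi_{y,p},\phi_{x,p})$ for every prime $p$.
\end{definition}

Again, $\cM_{y,x}$ is independent of $z$, is $h$-adically closed, and contains
$D$ whenever it contains $hD$. Because $\tau(R)\subset E$, its elements map $R$
into $R_p\lf h\rf$ for all $p$. So $\cM_{y,x}\subset\cD$ by
\eqref{equation-primary}.

\begin{lemma}\label{lemma-algebra}
We have $\cM_{x,x}=\cA_x$.
\begin{proof}
We may take $z=x$. For $\phi=\phi_{x,p}$ we then have
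$e_\phi=\prod_je(1;x_jt_j)$. Since $e(1;qT)=e(q;T)=e(h;T)e(1;T)$,
Lemma~\ref{lemma-key}(1) gives
$$
\nabla_{x,i}(e_\phi)=\frac{e(h;x_it_i)-1}{hx_i}\cdot e_\phi\in N_\phi .
$$
By Proposition~\ref{proposition-criterion} and \eqref{equation-composition},
$\cM_{x,x}$ is a closed ring containing $R\lf h\rf$ and the $\nabla_{x,i}$. Hence
it contains $\cA_x$.

Conversely, let $D\in\cM_{x,x}$. Modulo $h$ it is a finite sum
$\sum a_I\partial^I$ with $a_I\in R_\Q$, and
$\langle D,\gamma_I\rangle\equiv a_I$. So $a_I\in R_p$ for all $p$, that is,
$a_I\in R$. Thus $D=\sum a_I\nabla_x^I+hD'$ with $D'\in\cM_{x,x}$. Repeating this
step, we find $D\in\cA_x$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lemma-patching}
Suppose $\frac12\in R$. For all coordinates $x$ there is
$U_x\in1+hR[t]_\Q\lf h\rf$ such that
$U_x/U_{\phi_{x,p}}\in1+hR[t]_p\lf h\rf$ for every prime $p$.
\begin{proof}
Put $C=R[t]$. As $C_2=0$, only odd primes matter. We construct
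$U_x=1+\sum_{m\geq1}b_mh^m$ by induction on $m$. By Lemma~\ref{lemma-growth}, the
coefficient of $h^m$ in $U_x/U_{\phi_{x,p}}$ is $b_m+c_{m,p}$, where
$c_{m,p}\in C_p[1/p]$ depends only on $b_1,\dots,b_{m-1}$ and vanishes for
$p-1>m$. By \eqref{equation-primary} there is $b_m\in C_\Q$ with
$b_m+c_{m,p}\in C_p$ for all $p$.
\end{proof}
\end{lemma}

Let $L_x\in1+h\cD_\Q$ be the operator with symbol $U_x$.

\begin{thm}\label{theorem-global}
Suppose $\frac12\in R$, and let $x,y,w$ be coordinates.
\begin{enumerate}
\item We have $\cM_{x,x}=\cA_x$ and
$\cM_{w,y}\cdot\cM_{y,x}\subset\cM_{w,x}$.
\item The set $\cM_{y,x}\cap(1+h\cD)$ is the coset
$L_yL_x^{-1}\cdot(1+h\cA_x)$.
\item Every $s$ in this coset satisfies $s^{-1}\in\cM_{x,y}$ and
$\cM_{y,x}=s\cA_x=\cA_ys$. In particular, $s\cA_xs^{-1}=\cA_y$.
\end{enumerate}
\begin{proof}
Part (1) is Lemma~\ref{lemma-algebra} together with
\eqref{equation-composition}. The operator $s=L_yL_x^{-1}$ takes $U_x\exp(zt)$
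to $U_y\exp(zt)$. For each $p$, Lemma~\ref{lemma-patching} shows that these two
series are $e_{\phi_{x,p}}$ and $e_{\phi_{y,p}}$ up to factors in
$1+hS\lf t\rf$. Proposition~\ref{proposition-criterion} gives $s\in\cM_{y,x}$ and
$s^{-1}\in\cM_{x,y}$. By (1), it follows that $\cM_{y,x}=s\cA_x=\cA_ys$.
Finally, $\cA_x=\cM_{x,x}$ is closed and $\cA_x\cap h\cD_\Q=h\cA_x$. So the
elements of $\cA_x$ that are congruent to $1$ form the group $1+h\cA_x$. This
proves (2) and (3).
\end{proof}
\end{thm}

\begin{corollary}\label{corollary-categories}
Suppose $\frac12\in R$. The functor $F_{y,x}=\cM_{y,x}\otimes_{\cA_x}-$ is an
equivalence from $q$-connections on $(R,x)$ to $q$-connections on $(R,y)$.
Multiplication in $\cD$ gives isomorphisms $F_{x,x}\cong\mathrm{id}$ and
$F_{w,y}\circ F_{y,x}\cong F_{w,x}$, which satisfy the cocycle condition for any
four systems of coordinates.
\begin{proof}
A choice of $s$ as in Theorem~\ref{theorem-global} identifies $F_{y,x}$ with
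restriction of scalars along the isomorphism $\cA_y\to\cA_x$,
$a\mapsto s^{-1}as$. This does not change the underlying $\Z\lf h\rf$-module. The
map $\cM_{w,y}\otimes_{\cA_y}\cM_{y,x}\to\cM_{w,x}$ is bijective, because it
takes the basis $L_wL_y^{-1}\otimes L_yL_x^{-1}$ to the basis $L_wL_x^{-1}$. The
cocycle condition is the associativity of $\cD$.
\end{proof}
\end{corollary}

\begin{remark}
It is stated in the introduction of \cite{C} that the distinguished operators
need not be global at $p=2$. Our formula gives an example. Let $R=\Z[x]$, $z=x$
and $y=x+1$. The operator of Theorem~\ref{theorem-local} is
$$
s\equiv1+\frac h4\sum_{r\geq1}\bigl((x+1)^{2^r}-1-x^{2^r}\bigr)\partial^{2^r}
\mod h^2 .
$$
As $\binom{2^r}{2^{r-1}}\equiv2$ modulo $4$, the coefficient of
$h\partial^{2^r}$ is not in $R_2$ for any $r\geq1$. Adding an element of
$h\cM_2(\phi_{y,2},\phi_{x,2})$ changes it only by an element of $R_2$. Hence
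$\cM_{y,x}\cap(1+h\cD)$ is empty, and Theorem~\ref{theorem-global}(2) fails
without the assumption $\frac12\in R$. This does not exclude equivalences of a
different kind.
\end{remark}

\section{Appendix}

\subsection{Comparison with the $q$-crystalline site}
Here we check that the bimodules above are those of \cite{C}. The proofs in the
previous sections do not depend on this.

Let $\phi,\psi$ be Frobenius lifts on $S$. Let $\cE$ be the $q$-PD envelope of
$(P,\psi\otimes\phi)$ over $(S,\psi)$ for the sequence
$\epsilon_1,\dots,\epsilon_n$. This is the ring that \cite[\S2.3]{C} attaches to
the two liftings $(S,\phi)$ and $(S,\psi)$, and the bimodule used there is
$\Hom_S(\cE,S)$. Its elements $\xi$ are determined by the operators
$\xi\circ\tau$ on $S$, and they compose as these operators do.

By \cite[Lemmas~3.7 and~16.10]{BS}, $\cE$ is a $(p,h)$-adically complete
$P$-algebra with a compatible Frobenius lift, which maps each $\epsilon_i$ into
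$[p]_q\cE$. Moreover, $\cE/(p,h)^m$ is flat over $S/(p,h)^m$ for all $m$, and
$\cE/h$ is the $p$-completed PD envelope of $R_p\lf\epsilon\rf$ along
$(\epsilon)$. So any lifts of the $\epsilon^I/I!$ form a basis of
$\cE/(p,h)^m$ for every $m$. In particular, $\cE$ is the completion of a free
$S$-module, and \S\ref{subsection-exponential} applies to it.

\begin{proposition}\label{proposition-comparison}
The ring $\cE$ is the $(p,h)$-adic completion of $E$, and
$D\mapsto\langle D,-\rangle$ is a bijection
$\cM_p(\psi,\phi)\to\Hom_S(\cE,S)$.
\begin{proof}
The elements $\epsilon_i$ and $\epsilon_i'$ lie in $\cE$. By
\eqref{equation-quotient} and (W2), the map $\tilde P\to\tilde\cE$ takes $E$ into
$\cE$. It takes $\gamma_I$ to a lift of $\epsilon^I/I!$. By
Lemma~\ref{lemma-key}(3) we have $\epsilon_i^p\in(p,h)E$. Thus
\eqref{equation-span} shows that the $\gamma_I$ span $E/(p,h)$, and hence
$E/(p,h)^m$, over $S$. Their images form a basis of $\cE/(p,h)^m$. This proves
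the first claim, and gives $\Hom_S(\cE,S)=\Hom_S(E,S)$.

An element $\xi$ of this module is determined by the values $\xi(\gamma_I)$. By
\eqref{equation-action}, an operator $D\in\cD_p$ satisfies
$\langle D,\gamma_I\rangle=\xi(\gamma_I)$ for all $I$ if and only if $DL_\phi$
has the symbol $U_\psi\sum\xi(\gamma_I)t^I$. There is exactly one such $D$, and
it lies in $\cM_p(\psi,\phi)$ by Proposition~\ref{proposition-criterion}.
\end{proof}
\end{proposition}

Put $\cD_p'=(R_p\otimes_R\Diff(R))\lf h\rf\subset\cD_p$, and define
$\cA_{x,p}\subset\cD_p'$ like $\cA_x$, but with coefficients in $S$. We can now
state Theorem~\ref{theorem-global} in the form of
\cite[Proposition~2.5.5]{C}.

\begin{corollary}\label{corollary-comparison}
Suppose $\frac12\in R$, and let $\cE_p$ be the envelope for $\phi=\phi_{x,p}$ and
$\psi=\phi_{y,p}$. There is a unique class $s\in(1+h\cD)/(1+h\cA_x)$ with
$$
s\cdot(1+h\cA_{x,p})=\Hom_S(\cE_p,S)\cap(1+h\cD_p')
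$$
for all $p$. It satisfies $s\cA_xs^{-1}=\cA_y$.
\begin{proof}
The proof of Lemma~\ref{lemma-algebra}, carried out for a single prime, gives
$\cM_p(\phi,\phi)\cap\cD_p'=\cA_{x,p}$. Let $s$ be as in
Theorem~\ref{theorem-global}. It is a unit of $\cD$, so
\eqref{equation-composition} gives $\cM_p(\psi,\phi)\cap\cD_p'=s\cA_{x,p}$.
Taking the elements congruent to $1$ modulo $h$, we obtain the displayed
equality. Any other solution lies in $\cM_{y,x}\cap(1+h\cD)=s(1+h\cA_x)$.
\end{proof}
\end{corollary}

The normalization $s(1)=1$, which also occurs in \cite{C}, is obtained by
replacing $s$ with $s(1)^{-1}s$.

\end{document}
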